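\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Fi}{\mathscr F^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}

\title[Critical exponents for damped $\sigma$-evolution equations]{Critical exponents and lifespan for damped $\sigma$-evolution equations with nonlinearity $|u_t|^{1+\alpha}$ or $|u|^{1+\alpha}$ in every space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider
\[ u_{tt}+(-\Delta)^\sigma u+(-\Delta)^\theta u_t=|\partial_t^ju|^{1+\alpha},\qquad j=0,1, \]
with $\sigma>1$ and noneffective damping, $\theta\in(\sigma/2,\sigma]$. D'Abbicco and Ebert found the critical exponents in low space dimension. We find all the powers $\alpha$, thresholds included, for which small data give global solutions. The result holds in every dimension, for $\sigma\geq2$ if $j=1$ and for $\sigma>1$ if $j=0$. In high dimension the critical exponent is the smaller of an exponent $\alpha_D$, which depends on the damping, and an exponent $\alpha_S$ of Strauss type. Small solutions are global at $\alpha_S$, whereas they blow up at $\alpha_D$ if $\alpha_D<\alpha_S$. We also obtain the order of the lifespan at $\alpha_D$ and, if $j=0$ or $\sigma\geq3$, in the rest of the new blow-up range.
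\end{abstract}

\maketitle

\section{Introduction}

We study the two Cauchy problems
\begin{equation}\label{CP}
\begin{cases}
u_{tt}+(-\Delta)^\sigma u+(-\Delta)^\theta u_t=|\partial_t^ju|^{1+\alpha}, & x\in\R^n,\ t>0,\\
u(0,x)=0,\quad u_t(0,x)=u_1(x),
\end{cases}
\end{equation}
where $j=0$ or $j=1$. Throughout, $\alpha>0$, $\sigma>1$ and $\theta\in(\sigma/2,\sigma]$. In this range the damping is noneffective: the low frequencies of the solution keep oscillating. We ask for which $\alpha$ all small data produce global solutions.

\subsection*{Low space dimension: the known case}
The test function method \cite{DE17,DF} excludes global solutions with $\int u_1>0$ below the scaling exponent $\alpha_0$. This exponent is $2\sigma/(n-\sigma)_+$ for $j=0$ and $\sigma/n$ for $j=1$. D'Abbicco and Ebert \cite[Theorems 1 and 2]{DE20} proved that $\alpha_0$ is critical when $\alpha_0\geq1+2/n$. For $j=0$ this means $n^2-(3\sigma-2)n\leq2\sigma$. For $j=1$ it means $n\leq\sigma-2$, which excludes the plate equation in every dimension. They left the other dimensions open.

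\subsection*{High space dimension: related results}
The same authors later obtained sharp linear $L^r-L^q$ estimates in every dimension \cite{DE25}. For $j=0$, the existence result for $\alpha>\alpha_D$ given below follows readily from those estimates. D'Abbicco and Lagioia \cite{DL} found a transition from a Fujita type to a Strauss type existence exponent for a model with weak dissipation.

For the strongly damped wave equation ($\sigma=\theta=1$, $j=0$), Chen \cite{C} showed that the Strauss exponent is critical for radial data if $n\geq4$; that paper also reviews the results for $n=2,3$. Its blow-up proof compares a recursive lower bound for the integral of the source over growing cylinders with the test function upper bound. The lower bound comes from a positive solution of the adjoint equation, as in \cite{YZ}. Our proof makes the same comparison, but our adjoint solutions oscillate.

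\subsection*{The result, in brief}
Put $p=1+\alpha$ and $\kappa=1+2\theta-\sigma$. The numbers $E$ and $a_c$ are defined in \eqref{aDE} below. Heuristically, a source of mass $M$ and size $\rho$ emits a wave of frequency $1/\rho$. This wave is damped at time $\rho^{2\theta}$, after travelling a distance $\rho^\kappa$. The nonlinearity turns it into a new source of mass $M^p\rho^{-E}$ and size $\rho^\kappa$. On the other hand, a solution living beyond time $\rho^\sigma$ carries a mass $O(\rho^{a_c})$ at scale $\rho$.

We show that blow-up occurs exactly when the iteration breaks this bound. The main difficulty is to prove that later sources do not cancel the emitted wave. For this we construct upper bounds that follow the iteration.

\subsection*{Plan of the paper}
\begin{itemize}
\item Section~\ref{sec:results} states the results.
\item Section~\ref{sec:lin} contains the linear estimates.
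\item Section~\ref{sec:ex} proves global existence.
\item Section~\ref{sec:test} contains the test function estimates.
\item Section~\ref{sec:low} bounds the lifespan from below.
\item Sections~\ref{sec:sub} and~\ref{sec:crit} prove blow-up for $\alpha<\alpha_D$ and for $\alpha=\alpha_D$.
\end{itemize}

\subsection*{Notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$, and $\|K\|_{r\to q}$ for the norm of convolution with $K$ from $L^r$ to $L^q$. The space $L^pL^q$ is $L^p_tL^q_x$. We put $\langle x\rangle=(1+|x|^2)^{1/2}$ and $h(x)=\langle x\rangle^{-n-1}$, so that $\hat h=c_ne^{-|\xi|}$. For small $\eps>0$ we put $\ell=\log(1/\eps)$. The notation $A\lesssim B$ means $A\leq CB$, and $A\lessapprox B$ means $A\leq\ell^CB$.

\section{Results}\label{sec:results}

Let $\gamma=(1-j)\sigma$, so that $\alpha_0=(\sigma+\gamma)/(n-\gamma)_+$. For $n>\gamma$ let
\[ \alpha_D=\frac{2(\sigma+\gamma)+(2\theta-\sigma)(n+2)}{2(n-\gamma)+(2\theta-\sigma)n}, \]
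and let $\alpha_S$ be the positive root of
\[ n\alpha^2+(n-2-2\gamma)\alpha-2(\sigma+\gamma)=0. \]
In the proofs we use the numbers
\begin{equation}\label{aDE}
a_c=n-\gamma-\frac{\sigma+\gamma}\alpha,\qquad D=n+1-\frac{np}2,\qquad E=\alpha a_c-(\kappa-1)D,
\end{equation}
and the map $F(a)=(pa-E)/\kappa$. The differences $\alpha-\alpha_0$, $\alpha-\alpha_D$ and $\alpha-\alpha_S$ have the signs of $a_c$, $E$ and $a_c-D$, respectively. Some results require that
\begin{equation}\label{H}
j=0\quad\text{or}\quad\sigma\geq2. \tag{H}
\end{equation}
Under \eqref{H},
\begin{equation}\label{id}
\alpha a_c+2D=n+2-\sigma-\gamma p\leq n.
\end{equation}

The data space is $\A=L^1\cap L^{\bar q}$. Here $\bar q\geq2$ and $\bar q>n/(2\theta)$ if $j=0$, and $\bar q=\infty$ if $j=1$. A solution on $[0,T)$ is a function $u\in\mathcal C([0,T),H^\sigma)\cap\mathcal C^1([0,T),L^2)$ satisfying \eqref{CP}, with $\partial_t^ju\in L^\infty_{\rm loc}([0,T),L^\infty)$.

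\begin{theorem}\label{T1}
Let $\alpha>\alpha_0$. Assume either that $\alpha>\alpha_D$, or that $\alpha\geq\alpha_S$ and \eqref{H} holds. If $\|u_1\|_\A$ is small enough, then \eqref{CP} has a unique global solution, and
\[ \|\partial_t^ju(t)\|_\infty\lesssim(1+t)^{-\frac1{1+\alpha}}\|u_1\|_\A. \]
\end{theorem}

The next result concerns data of any size.

\begin{theorem}\label{T2}
Let $u_1\in\A$ and $\int u_1>0$. There is no global solution in either of the following cases:
\begin{itemize}
\item[(i)] $\alpha\leq\alpha_0$;
\item[(ii)] $\alpha_0<\alpha\leq\alpha_D$, $\alpha<\alpha_S$ and $a_c\leq\bar a$, where $\bar a>0$ depends only on $n$ and $\sigma$.
\end{itemize}
\end{theorem}

Part (i) is essentially contained in \cite{DE17,DF}. We include the short proof, which covers $\alpha=\alpha_0$ for all fractional powers. For small data the restriction $a_c\leq\bar a$ can be removed.

\begin{theorem}\label{T3}
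Assume \eqref{H}, $\alpha_0<\alpha\leq\alpha_D$ and $\alpha<\alpha_S$. Let $g\in L^1\cap L^\infty$ with $\int g>0$, and let $T_\eps$ be the lifespan of the solution with $u_1=\eps g$. The following hold for all small $\eps>0$.
\begin{itemize}
\item[(a)] Let $\alpha<\alpha_D$. Put $A_0=0$, $A_{k+1}=F(A_k)$, and
\[ \frac1\Gamma=\max_{k\geq0}\frac{A_k-a_c}{\sigma p^k}. \]
Then $\Gamma\in(0,\infty)$ and $T_\eps\lessapprox\eps^{-\Gamma}$. If $j=0$ or $\sigma\geq3$, then also $\eps^{-\Gamma}\lessapprox T_\eps$.
\item[(b)] Let $\alpha=\alpha_D$ and $|x|^ng\in L^1$. Then $p>\kappa$ and
\[ \eps^{-\Gamma_0}\lessapprox\log T_\eps\lessapprox\eps^{-\Gamma_0},\qquad \Gamma_0=\frac{\alpha\log p}{\log(p/\kappa)}. \]
\end{itemize}
\end{theorem}

Together, the three theorems give the following.

\begin{corollary}\label{cor}
Assume \eqref{H}, and let $n\geq1$. All sufficiently small data in $\A$ give global solutions if and only if
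\[ \alpha>\alpha_0\qquad\text{and}\qquad\big(\alpha>\alpha_D\ \text{ or }\ \alpha\geq\alpha_S\big). \]
For $n>\gamma$ the critical exponent is therefore $\max\{\alpha_0,\min\{\alpha_D,\alpha_S\}\}$.
\end{corollary}

\begin{remark}
In the dimensions treated in \cite{DE20}, $\alpha_D,\alpha_S\leq\alpha_0$, so we recover the exponents found there. For $j=1$ our data are bounded, whereas \cite{DE20} uses $L^1\cap L^{1+\alpha}$. In all higher dimensions $\alpha_D,\alpha_S\in(\alpha_0,1+2/n)$, and $\alpha_D<\alpha_S$ if and only if $\alpha_D>2\theta-\sigma$.
\end{remark}

\begin{example}
For $u_{tt}+\Delta^2u+\Delta^2u_t=|u_t|^{1+\alpha}$, small data global existence holds exactly for $\alpha>5/2$ if $n=1$, for $\alpha\geq\sqrt2$ if $n=2$, and for $\alpha\geq1$ if $n=3$. The scaling exponents are $2$, $1$ and $2/3$.

For $u_{tt}+\Delta^2u+(-\Delta)^{3/2}u_t=|u|^{1+\alpha}$, it holds exactly for $\alpha>15/11$ if $n=5$, for $\alpha>8/7$ if $n=6$, and for $\alpha\geq1$ if $n=7$.
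\end{example}

\subsection*{The difficulties when $j=1$ and $1<\sigma<2$}
In this case Theorems~\ref{T1} and~\ref{T2} give existence for $\alpha>\alpha_D$, and blow-up in an interval that extends beyond $\alpha_0$. As $\theta\to\sigma/2$, we have $\alpha_D\to\alpha_0$. Hence Corollary~\ref{cor} holds without \eqref{H} when $\theta$ is close enough to $\sigma/2$, depending on $n$ and $\sigma$.

For the other values of $\theta$ we do not determine the critical exponent. The Lebesgue exponents needed in our proofs then lie on the wrong side of the conjugate line. We also do not know whether large data with positive mean blow up in the whole range of Theorem~\ref{T3}.

\section{Linear estimates at low and high frequencies}\label{sec:lin}

Let $\lambda_\pm(\xi)$ be the roots of $\lambda^2+|\xi|^{2\theta}\lambda+|\xi|^{2\sigma}=0$, and let $\hat K=(e^{\lambda_+t}-e^{\lambda_-t})/(\lambda_+-\lambda_-)$. For small $\xi$,
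\[ \lambda_\pm=-\tfrac12|\xi|^{2\theta}\pm i\omega,\qquad \omega=|\xi|^\sigma\sqrt{1-|\xi|^{4\theta-2\sigma}/4}. \]
Fix a radial $\varphi_0\in\mathcal C_c^\infty$, equal to $1$ near the origin and supported in a small ball. Put
\[ K_0=\Fi(\varphi_0\,\partial_t^j\hat K),\qquad K_\infty=\Fi((1-\varphi_0)\partial_t^j\hat K). \]
The next two lemmas are variants of estimates in \cite{DE20,DE25}.

\begin{lemma}\label{Lhigh}
For $t>0$ and every $N\geq0$,
\[ \|\langle x\rangle^NK_\infty(t)\|_1\lesssim e^{-ct},\qquad \|K_\infty(t)*u_1\|_{L^1\cap L^\infty}\lesssim e^{-ct}\|u_1\|_\A. \]
\end{lemma}

\begin{proof}
As $|\xi|\to\infty$ we have $\lambda_-\sim-|\xi|^{2\theta}$ and $\lambda_+\sim-|\xi|^{2\sigma-2\theta}$. Hence $e^{ct}(1-\varphi_0)\hat K$ is bounded in the symbol class $S^{-2\theta}$. The kernel of a symbol in $S^{-b}$ decays rapidly for $|x|\geq1$. It lies in $L^1$ if $b>0$, and in $L^{\bar q'}$ if $b>n/\bar q$ (see \cite[Chapter VI]{St}). This settles $j=0$.

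For $j=1$ we use
\[ \partial_t\hat K(t)=e^{-t|\xi|^{2\theta}}-\int_0^te^{-(t-t')|\xi|^{2\theta}}|\xi|^{2\sigma}\hat K(t')\,dt', \]
and multiply by $e^{ct}(1-\varphi_0)$. The second term is then bounded in $S^{2\sigma-4\theta}$, which has negative order. The first is bounded in $S^{-1}$ for $t\geq1$. For $t\leq1$ it is bounded in $S^0$, and its kernel is bounded in $L^1$ by scaling.
\end{proof}

Let $\psi$ range in a bounded set of smooth functions supported in a fixed annulus. Let $\lambda>0$ be such that $\psi(\cdot/\lambda)$ is supported in the small ball above, and let $\tau\approx1+t\lambda^\sigma$. Then
\begin{equation}\label{osc}
|\Fi(e^{\pm it\omega}\psi(\cdot/\lambda))(x)|\lesssim\lambda^n\tau^{-n/2}h(\lambda x/\tau).
\end{equation}
Indeed, $\lambda^{-\sigma}\omega(\lambda\xi)$ is a small perturbation of $|\xi|^\sigma$, whose Hessian is nonsingular. One applies stationary phase \cite[Chapter VIII]{St} when $\lambda|x|\lesssim\tau$, and integrates by parts otherwise.

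\begin{lemma}\label{Llow}
Let $1\leq r\leq q\leq\infty$, and put
\[ \nu=n\max\Big\{\frac1q-\frac12,\frac12-\frac1r\Big\},\qquad d=\frac nr-\frac nq-\gamma+\sigma\nu. \]
Then, uniformly in $r$ and $q$,
\[ \|K_0(t)\|_{r\to q}\lesssim(1+t)^{\nu-\min\{\frac d\sigma,\frac d{2\theta}\}}\log(e+t). \]
For fixed $r,q$ with $d\neq0$ the logarithm may be omitted.
\end{lemma}

\begin{proof}
Let $\lambda$ run over the dyadic numbers with $\lambda\leq1$ and $\tau:=(1+t)\lambda^\sigma\geq1$, and let $\lambda_t$ be the least of them. Split $\varphi_0$ into $\varphi_0(\xi/\lambda_t)$ and the pieces $\varphi_0(\xi/\lambda)-\varphi_0(2\xi/\lambda)$ with $\lambda>\lambda_t$. Estimate \eqref{osc} applies to the latter pieces.

After rescaling, the symbol of the first piece is $\lambda_t^{-\gamma}\varphi_0(\xi)(c(t)+O(|\xi|^{2\theta}))$. Here $c(t)$ is bounded, and the remainder obeys the corresponding derivative bounds. Since $2\theta>1$, this symbol has $n+1$ integrable derivatives. Therefore
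\begin{equation}\label{ptw}
|K_0(t,x)|\lesssim\sum_\lambda\lambda^{n-\gamma}\tau^{-n/2}e^{-ct\lambda^{2\theta}}h(\lambda x/\tau).
\end{equation}
Apart from the factor $\lambda^{-\gamma}e^{-ct\lambda^{2\theta}}$, the $1\to1$, $1\to\infty$ and $2\to2$ norms of each piece are $O(\tau^{n/2})$, $O(\lambda^n\tau^{-n/2})$ and $O(1)$. By interpolation and duality, its $r\to q$ norm is $\lesssim(1+t)^\nu\lambda^de^{-ct\lambda^{2\theta}}$. It remains to sum over $\lambda$.
\end{proof}

For $0\leq a<n$ put
\[ r(a)=\frac n{n-a},\qquad q(a)=p\,r(a). \]
A function in $L^{r(a)}$ has mass $O(\rho^a)$ on balls of radius $\rho$. If $0\leq a\leq b<n$ and $pa+b\leq n$, Lemma~\ref{Llow} reads
\begin{equation}\label{ab}
\|K_0(t)\|^p_{r(a)\to q(b)}\lesssim(1+t)^{-1+\max\{X,Y\}}\log^p(e+t),
\end{equation}
where
\[ X=\frac{pa-b-\alpha a_c}\sigma,\qquad Y=\frac{\kappa(F(a)-b)}{2\theta}. \]
Here $pd=\sigma(D-b-X)=2\theta(D-b-Y)$. The maximum equals $Y$ when $d\geq0$, in particular when $Y\leq0$ and $b\leq D$.

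From now on $v=\partial_t^ju$ and $f=|v|^p$. Duhamel's formula gives
\begin{equation}\label{Duh}
v=v^\lin+\K_0f+\K_\infty f,
\end{equation}
where $v^\lin=(K_0+K_\infty)(t)*u_1$ and $\K_if=\int_0^tK_i(t-t')*f(t')\,dt'$. The norm $\|(K_0+K_\infty)(t)\|_1$ grows at most polynomially. The contraction principle and Gronwall's inequality thus give a unique maximal solution, with $v$ locally bounded in $L^1\cap L^\infty$. It can be continued as long as $v$ stays bounded. The regularity of $u$ follows from $|\hat K|\leq t$ and $|\xi|^\sigma|\hat K|+|\partial_t\hat K|\lesssim1$.

On a fixed time interval, $\|v\|_{L^1\cap L^\infty}=O(\|u_1\|_\A)$ for small data. Moreover, Lemma~\ref{Lhigh} and a continuity argument give, uniformly in $T$,
\begin{equation}\label{sup}
\sup_{[0,T]}\|v\|_\infty\leq2\sup_{[0,T]}\|v^\lin+\K_0f\|_\infty\quad\text{if the right side is small enough.}
\end{equation}

\section{Proof of the global existence result}\label{sec:ex}

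\begin{proof}[Proof of Theorem~\ref{T1}]
Following the scheme of Strauss \cite{S}, we give a norm such that $\|v^\lin\|\lesssim\|u_1\|_\A$ and $\|(\K_0+\K_\infty)|v|^p\|\lesssim\|v\|^p$. The same computation, with H\"older's inequality, estimates differences. The contraction principle then applies. We use Bernstein's inequality $\|K_0\|_{r\to\infty}\lesssim\|K_0\|_{r\to q}$.

\emph{The case $E>0$.} For $a=b=0$, both $X$ and $Y$ are negative. Hence $\|K_0(t)\|_{1\to p}\lesssim(1+t)^{-\mu}$ for some $\mu>1/p$. Take $\|v\|=\sup_t(1+t)^\mu\|v(t)\|_{L^p\cap L^\infty}$. Then $\|f(t)\|_{L^1\cap L^\infty}\lesssim(1+t)^{-p\mu}\|v\|^p$. We conclude by Lemma~\ref{Lhigh} and
\[ \int_0^t(1+t-t')^{-\mu}(1+t')^{-p\mu}\,dt'\lesssim(1+t)^{-\mu}. \]

\emph{The case $E\leq0$, $a_c\geq D$.} Now $D>0$, and \eqref{id} gives $(p+1)D\leq n$. Let $r=r(D)$ and $q=q(D)$. By \eqref{ab} with $b=D$ and $a=D$ or $a=0$,
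\[ \|K_0(t)\|_{r\to q}\lesssim(1+t)^{-\frac1p}\log(e+t),\qquad\|K_0(t)\|_{1\to q}\lesssim(1+t)^{-\frac1p-c}. \]
We have $\|v\|_p^p\leq\|v\|_1^z\|v\|_q^{p-z}$ with $z=(q-p)/(q-1)<1$. Choose $N$ such that $\|(K_0+K_\infty)(t)\|_1\lesssim(1+t)^{(1-z)N-1}$, and take
\[ \|v\|=\sup_t\Big((1+t)^{\frac1p}\log^{\frac2\alpha}(e+t)\,\|v(t)\|_{L^q\cap L^\infty}+(1+t)^{-N}\|v(t)\|_1\Big). \]
If $\|v\|=1$, then
\[ \|f(t)\|_1\lesssim(1+t)^{zN},\qquad\|f(t)\|_{L^r\cap L^\infty}\lesssim(1+t)^{-1}\log^{-2-\frac2\alpha}(e+t). \]
The estimates for the $L^1$ norm, for $v^\lin$, for $\K_\infty f$ and for $t\leq4$ follow at once.

For $t\geq4$, split the integral defining $\K_0f$ at $t'=t^{c'}$, with $c'>0$ small. The $1\to q$ estimate bounds the first part by $Ct^{-1/p-c/2}$. In the second part $\log(e+t')\approx\log t$, so the $r\to q$ estimate bounds it by
\[ C\log^{-1-\frac2\alpha}t\int_0^t(1+t-t')^{-\frac1p}(1+t')^{-1}\,dt'\lesssim t^{-\frac1p}\log^{-\frac2\alpha}t. \qedhere \]
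\end{proof}

\section{Estimates by test functions}\label{sec:test}

Let $T_{\max}$ be the lifespan, and let $\mathcal L=\partial_t^2+(-\Delta)^\sigma-(-\Delta)^\theta\partial_t$. If $\zeta\in\mathcal C^2_c([0,T_{\max}),H^{2\sigma})$, then
\begin{equation}\label{weak}
\int u_1\zeta(0)\,dx+\iint f\zeta=\iint u\,\mathcal L\zeta.
\end{equation}
Fix a smooth nonincreasing $\chi$, with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$.

\subsection{The upper bound for the mass of the source}
For $2b>1$, the function $|\xi|^{2b}\hat h$ has $n+1$ integrable derivatives, so $|(-\Delta)^bh|\lesssim h$. Let $\rho\geq1$ with $2\rho^\sigma<T_{\max}$, and take $\zeta=\chi(t/(2\rho^\sigma))^{2p'}h(x/\rho)$. For $j=1$, write $\iint u\,\mathcal L\zeta=\iint v\int_t^\infty\mathcal L\zeta$. For both values of $j$ we find
\begin{equation}\label{test}
\Big|\iint u\,\mathcal L\zeta\Big|\lesssim\iint|v|\,\rho^{-\sigma-\gamma}\chi\Big(\frac t{2\rho^\sigma}\Big)^{\frac{2p'}p}h\Big(\frac x\rho\Big)\lesssim\rho^{\frac{a_c}{p'}}\Big(\iint f\zeta\Big)^{\frac1p}.
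\end{equation}
Hence $\iint f\zeta\lesssim\rho^{a_c}+\|u_1\|_1$.

\begin{proof}[Proof of Theorem~\ref{T2}(i)]
Here $a_c\leq0$. For a global solution the last bound gives $v\in L^p(\R_+\times\R^n)$. The factor multiplying $|v|$ in \eqref{test} is bounded in $L^{p'}$, and it tends to zero uniformly as $\rho\to\infty$. It therefore tends to zero weakly in $L^{p'}$. Then \eqref{weak} gives $\int u_1+\iint f=0$, a contradiction.
\end{proof}

In the rest of the paper
\[ 0<a_c<D,\qquad E\leq0,\qquad u_1=\eps g,\qquad\int g=1. \]
The affine map $F$ satisfies $F(0)\geq0$ and $F(D)-D=\alpha(D-a_c)/\kappa>0$. Hence
\begin{equation}\label{Fgrow}
F(a)\geq(1+c)a\qquad\text{for }a\in[0,D].
\end{equation}
In particular, $p>\kappa$ if $E=0$. Given $T<T_\eps$, or $T=\infty$ for a global solution, put
\[ G(\rho)=\eps+\int_0^{\min\{\rho^\sigma,T\}}\!\!\int f\,h(x/\rho)\,dx\,dt. \]
This function is continuous and nondecreasing. We have proved that
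\begin{equation}\label{apriori}
G(\rho)\leq C_0\rho^{a_c}\qquad\text{if }\rho\geq1\text{ and }2\rho^\sigma<T_\eps,
\end{equation}
with $C_0$ uniform for bounded $\eps$.

\subsection{The lower bound for the emitted wave}
For a small constant $\beta>0$, chosen below, put
\[ J(\rho)=\int_{\beta\rho^\sigma}^{\rho^\sigma/\beta}\!\!\int f\,h\Big(\frac x\rho\Big)dx\,dt,\qquad I(\rho,\tau)=\int_{\tau\rho^\sigma/2}^{\tau\rho^\sigma}\int f\,h\Big(\frac x{\tau\rho}\Big)dx\,dt. \]
If $\tau\geq1$ and $\tau\rho^\sigma\leq T$, then $I(\rho,\tau)\leq G(\tau\rho)$. The quantity $J$ measures the part of the source that could cancel the wave.

\begin{lemma}\label{Lrad}
Let $0<s_*<n/2$. There are $\beta$ and $C_1$, depending only on $n,\sigma,s_*$, with the following property. Let $\rho$ be large enough, independently of $\eps$, and let $\rho^{2\theta}\leq T$. Assume that
\begin{equation}\label{peak}
G(L\rho)\leq2L^{s_*}G(\rho)\qquad\text{for }1\leq L\leq\rho^{\kappa-1}.
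\end{equation}
Then, for $1\leq\tau\leq\rho^{\kappa-1}$,
\[ G(\rho)\leq C_1J(\rho)+C\big(\rho^{\alpha a_c}\tau^{-D}I(\rho,\tau)\big)^{1/p}. \]
In particular, if also $2C_1J(\rho)\leq G(\rho)$, then
\begin{equation}\label{step}
G(R)\geq I(\rho,R/\rho)\geq c_0\,G(\rho)^p\rho^{-E}(R/\rho^\kappa)^D\qquad\text{for }\rho\leq R\leq\rho^\kappa.
\end{equation}
\end{lemma}

\begin{proof}
For a large constant $L$ let $\hat\phi=(\varphi_0(\xi/L)-\varphi_0(L\xi))\hat h$. Then $\phi$ is a real Schwartz function with spectrum in an annulus. The high frequency part removed from $h$ is $O(L^{-1}h)$, and the low frequency part is $O(L^{-n}h(\cdot/L))$. Hence
\[ \phi\geq\tfrac12h-CL^{-n}h(\cdot/L). \]
Put $t_1=\tau\rho^\sigma\leq\rho^{2\theta}$ and
\[ \hat\Theta=(-\lambda_+)^{-j}e^{-\lambda_+t}\rho^n\hat\phi(\rho\xi),\qquad\zeta=\partial_t^j\big(\chi(t/t_1)\Theta\big). \]
Then $\mathcal L\Theta=0$ and $\zeta(0)=\phi(\cdot/\rho)$. For $t\leq t_1$, the factor $e^{t|\xi|^{2\theta}/2}$ may be included in the amplitude in \eqref{osc}. With $\tau_t=1+t/\rho^\sigma$, this gives
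\[ |\zeta|\lesssim\tau_t^{-n/2}h\Big(\frac x{\tau_t\rho}\Big),\qquad|\mathcal L(\chi\Theta)|\lesssim t_1^{-1}\rho^{-\gamma}\tau^{-n/2}h\Big(\frac x{\tau\rho}\Big)\mathbf 1_{[t_1/2,t_1]}(t). \]
For large $\rho$ the constants depend only on $n,\sigma,L$. The right side of \eqref{weak} equals $(-1)^j\iint v\,\mathcal L(\chi\Theta)$. By H\"older's inequality, its modulus is $\lesssim(\rho^{\alpha a_c}\tau^{-D}I(\rho,\tau))^{1/p}$.

We now bound the real part of the left side of \eqref{weak} from below. By dominated convergence, $\int u_1\zeta(0)\geq\eps/4$ for large $\rho$. For $t\leq\beta\rho^\sigma$ we have $|\zeta-\phi(x/\rho)|\leq C_L\beta h(x/\rho)$. If $C_L\beta\leq1/4$, the data and these times contribute at least
\[ \tfrac14(G(\rho)-J(\rho))-CL^{-n}G(L\rho)\geq\big(\tfrac14-2CL^{s_*-n}\big)G(\rho)-\tfrac14J(\rho). \]
The times in $[\beta\rho^\sigma,\rho^\sigma/\beta]$ contribute $O(J(\rho))$.

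The later times are covered by the intervals $[\tau'\rho^\sigma/2,\tau'\rho^\sigma]$ with $\tau'=2^{-i}\tau\geq1/\beta$. By \eqref{peak}, their contribution has modulus at most
\[ C_L\sum_{\tau'}\tau'^{-n/2}G(\tau'\rho)\leq C_L'\beta^{\frac n2-s_*}G(\rho). \]
It suffices to take $L$ large and then $\beta$ small.
\end{proof}

We shall obtain \eqref{peak} by maximizing $G(R)$ divided by a power of $R$, as in the classical selection of P\'olya peaks.

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
Take $s_*=n/4$. Choose $\bar a\in(0,n/8)$ such that $\beta^{-4\bar a/\sigma}-1\leq\min\{1,1/(2C_1)\}$. Suppose that $u$ is global. Given a large $\rho'$, let $\rho''$ maximize $G(R)R^{-2\bar a}$ on $[\rho',\infty)$; the maximum exists by \eqref{apriori}. Then $\rho=\beta^{-1/\sigma}\rho''$ satisfies \eqref{peak}, and
\[ J(\rho)\leq G(\beta^{-2/\sigma}\rho'')-G(\rho'')\leq G(\rho)/(2C_1). \]
So \eqref{step} holds. In particular, $f$ has mass at least $c_0\eps^p$ on arbitrarily late time intervals. Hence $G(R)\to\infty$ as $R\to\infty$.

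Let $z(R)=\log G(R)/\log R$. By \eqref{apriori}, $0<z(R)<\min\{2\bar a,D\}$ for large $R$. Thus $z(\rho'')\geq z(\rho')$. By \eqref{step} and \eqref{Fgrow},
\[ z(\rho^\kappa)\geq F\big((1-o(1))z(\rho')\big)\geq(1+c/2)\,z(\rho') \]
for all large $\rho'$. Iteration contradicts the boundedness of $z$.
\end{proof}

\section{Lower bounds for the lifespan}\label{sec:low}

From now on \eqref{H} holds and $\eps$ is small. Put
\[ a_*=\frac{\alpha a_c+D}{p},\qquad s=\frac{\alpha a_c+\sigma D}{\alpha+\sigma},\qquad r=r(s),\quad q=q(s),\qquad\mu=\frac{\sigma\kappa}{2\theta}. \]
Since $1<\sigma<2\theta$, we have $a_c<a_*<s<D$ and $1<\mu<\kappa$. Also $F(a_*)=D$ and $\sigma(D-s)=\alpha(s-a_c)$. We claim that
\begin{equation}\label{adm}
D<\min\{n/2,n-\gamma\},\qquad pa_*+D\leq n,\qquad(p+1)s\leq n.
\end{equation}
The first two follow from \eqref{id}, since $n\geq2$ when $j=0$. For the third, we compute
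\[ (\alpha+\sigma)\big(n-(p+1)s\big)=p\big(\gamma(\alpha+2)+n\alpha(\sigma-2)/2\big). \]
This is nonnegative if $\sigma\geq2$. If $j=0$, then $a_c<D$ implies $n\alpha<4\sigma$, so it is nonnegative for $\sigma>1$ as well.

We fix $s_*\in(D,n/2)$. By Lemma~\ref{Llow}, \eqref{ab} and \eqref{adm},
\begin{align}
\|K_0(t)\|_{r(a)\to\infty}&\lesssim(1+t)^{-c},&&0\leq a\leq D,\label{Kinf}\\
\|K_0(t)\|_{r(a)\to q}^p&\lesssim(1+t)^{-1+\frac{\kappa(F(a)-s)}{2\theta}}\log^p(e+t),&&0\leq a\leq s.\label{Kq}
\end{align}
In \eqref{Kq} we have $d=s-a$, and for $a=s$ the exponent equals $-1+D-s$.

The next lemma places each generation of the source in its own Lebesgue space.

\begin{lemma}\label{Lsum}
There is $c_1>0$, independent of $\eps$, $T$ and $M$, with the following property. Let $a_0,\dots,a_M\in[0,D]$ and $\eps_0,\dots,\eps_M\in(0,c_1]$, with $a_0=0$ and $\eps_0=\eps$. Suppose that, for each $i$, the interval $[0,T]$ is the union of at most two intervals $U$, each of which satisfies
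\begin{equation}\label{link}
\eps_i^p\int_U\|K_0(t)\|^p_{r(a_i)\to q(a_{i'})}\,dt\leq c_1\eps_{i'}\qquad\text{for some }i'=i'(i,U).
\end{equation}
Then $T<T_\eps$. On $[0,T]$ we have $\|v\|_\infty\lesssim\max_i\eps_i$, and $f=\sum f_i$ with $\|f_i\|_{L^1L^{r(a_i)}}\leq\eps_i$.
\end{lemma}

\begin{proof}
On $[0,T']$, with $T'\leq T$ and $T'<T_\eps$, define
\[ \|v\|_{\mathcal X}=\inf_{v=\sum v_i}\sum_i\eps_i^{-1/p}\|v_i\|_{L^pL^{q(a_i)}},\qquad\|f\|_{\mathcal Y}=\inf_{f=\sum f_i}\sum_i\eps_i^{-1}\|f_i\|_{L^1L^{r(a_i)}}. \]
These norms are monotone in the modulus of the function. Let $N_i$ be the terms of the first sum, and let $N=\sum N_i$. H\"older's inequality gives $|v|^p\leq\sum(N/N_i)^\alpha|v_i|^p$. Hence $\|f\|_{\mathcal Y}\leq\|v\|_{\mathcal X}^p$.

Suppose that $\|v\|_{\mathcal X}\leq1$. Then \eqref{Kinf} and \eqref{sup} give $\|v\|_\infty\lesssim\max\eps_i$. By Lemma~\ref{Lhigh} and $f\leq\|v\|_\infty^\alpha|v|$, the terms of \eqref{Duh} containing $K_\infty$ have $\mathcal X$ norm $\lesssim c_1^\alpha+c_1^{1/p'}$. By Minkowski's inequality and \eqref{link}, those containing $K_0$ have norm $\lesssim c_1^{1/p}$. So $\|v\|_{\mathcal X}\leq1/2$ if $c_1$ is small. The norm is continuous in $T'$, and the lemma follows.
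\end{proof}

\subsection{The case $\alpha<\alpha_D$}\label{sec:lowa}
Here $E<0$. By \eqref{Fgrow}, the sequence $A_k$ increases and eventually exceeds $D$. Let $m\geq1$ be the first index with $A_m>a_*$. Then $A_m\leq F(a_*)=D$. The identity
\begin{equation}\label{Fid}
F(a)-a_c-p(a-a_c)=p(1-1/\kappa)(a_*-a)
\end{equation}
shows that the maximum defining $\Gamma$ is attained at $k=m$. Put $P=\eps^{-\Gamma/\sigma}$, so that $\eps^{p^m}=P^{a_c-A_m}$.

Let $\eps_0=\eps$ and $\eps_{k+1}=\ell^{p+2}\eps_k^p$ for $k<m$. For the pair $(A_k,A_{k+1})$, $k<m$, estimate \eqref{ab} applies with $Y=0$. Hence \eqref{link} holds for these pairs on $U=[0,T]$ whenever $\log T\lesssim\ell$.

Assume now that $j=0$ or $\sigma\geq3$. Consider Lemma~\ref{Llow} for $r(a)\to q(D)$, with $a_*\leq a\leq D$. The first choice in the maximum defining $\nu$ gives $d=a_*-a\leq0$. The second gives an increasing function of $a$, whose value at $a=D$ is
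\[ \sigma-\gamma-\alpha/p-(\sigma-1)n\alpha/2. \]
This is negative if $j=0$. It is also negative if $j=1$ and $\sigma\geq3$, since $n\alpha>\sigma$. Therefore $d\leq0$, and
\[ \|K_0(t)\|_{r(a)\to q(D)}^p\lesssim(1+t)^{-1+p(a-a_*)/\sigma}\log^p(e+t). \]
Apply Lemma~\ref{Lsum} to the exponents $A_0,\dots,A_m,D$, with $T=P^\sigma\ell^{-C}$ and
\[ \eps_{m+1}=\ell^{p+2}\eps_m^pT^{p(A_m-a_*)/\sigma}. \]
Only the pair $(D,D)$ remains to be checked. It suffices that $\ell^{p+2}(\eps_{m+1}T^{(D-a_c)/\sigma})^\alpha\leq1$. Since
\[ \eps_{m+1}T^{(D-a_c)/\sigma}\lessapprox(T^{1/\sigma}/P)^{p(A_m-a_c)}, \]
this holds for large $C$. The lower bound in Theorem~\ref{T3}(a) follows.

\subsection{The case $\alpha=\alpha_D$}
Here $E=0$. Put $s_k=s(\kappa/p)^k$, so that $F(s_{k+1})=s_k$. Let $x=c\eps^{-\alpha}$, and let $M$ be the largest integer with $(p/\kappa)^M\leq x/\log^2x$. Let $\log T=L=c\kappa^Mx$.

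We use Lemma~\ref{Lsum} with the exponents $0,s_M,\dots,s_0$. To $s_k$ we attach the number
\[ L^{-(p+2)/\alpha}\,T^{-(s-a_c)/(\sigma p^k)}. \]
By \eqref{ab} and \eqref{Kq}, condition \eqref{link} holds on $[0,T]$ for the pairs $(s_{k+1},s_k)$ and $(s_0,s_0)$.

For the exponent $0$ we use two intervals. On $[0,e^x]$ the pair $(0,0)$ works for small $c$, because $\|K_0(t)\|_{1\to p}^p\lesssim(1+t)^{-1}$ without a logarithm. On $[e^x,T]$ we use the pair $(0,s_M)$. The integral in \eqref{link} is then $\lesssim L^{p+1}e^{-\kappa s_Mx/(2\theta)}$, so it suffices that
\[ \frac{\kappa s}{2\theta}\Big(\frac\kappa p\Big)^Mx\geq C\log L+\frac{s-a_c}{\sigma p^M}L. \]
This holds for small $c$ and $\eps$, by the choice of $M$ and $L$. Since $\eps^{-\Gamma_0}\lessapprox L$, the lower bound in Theorem~\ref{T3}(b) follows.

\section{Blow-up for $\alpha<\alpha_D$}\label{sec:sub}

We keep the notation of Section~\ref{sec:lowa}, and put
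\[ \Pi_k(\rho)=\eps^{p^k}\rho^{A_k},\qquad\Pi=\max_{k\leq m}\Pi_k,\qquad\rho_k=P^{\kappa^{k-m}}. \]
Then $\Pi_k(\rho)^p\rho^{-E}=\Pi_{k+1}(\rho^\kappa)$. By the definition of $\Gamma$, we have $\Pi_k(P)\leq\Pi_m(P)=P^{a_c}$ for all $k\geq0$. Going backwards, we get $\Pi(\rho_k)=\Pi_k(\rho_k)$ for $k\leq m$, and
\begin{equation}\label{last}
\Pi_{m-1}(\rho_{m-1})=P^{a_c}(\rho_{m-1}/P)^{a_*}\leq\rho_{m-1}^{a_c}.
\end{equation}
The function $\log\Pi$ is convex in $\log\rho$, and its chord over $[\rho_{m-1},\rho_m]$ has slope $a_*$. Hence $\Psi(\rho):=\rho^{-(\mu-1)s}\Pi(\rho^\mu)$ satisfies
\begin{equation}\label{Psi}
\Psi(\rho_k)\leq\rho_k^{-(\mu-1)(s-a_*)}\Pi(\rho_k)\leq\eps^c\,\Pi(\rho_k),\qquad k<m.
\end{equation}

\emph{Step 1: an upper bound for $G$.} Let $\eta>0$ be small, $T=P^{2\theta/\kappa+\eta}$ and $b=\min\{A_m,s\}>a_*$. We apply Lemma~\ref{Lsum} with $a_k=A_k$ and $\eps_k$ as before for $k<m$. We now take $a_m=b$ and $\eps_m=P^{a_c-b+C\eta}$.

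For the pairs $(A_{m-1},b)$ and $(b,b)$, the maximum in \eqref{ab} is $Y$. The first pair satisfies \eqref{link} by the choice of $\eps_m$. The second satisfies it because, by \eqref{Fid},
\[ \eps_m^\alpha T^{\kappa(F(b)-b)/(2\theta)}=P^{-p(1-1/\kappa)(b-a_*)+O(\eta)}. \]
So $T<T_\eps$, and $\|v\|_\infty\leq\eps^c$ on $[0,T]$. Define $G$ with this $T$. H\"older's inequality gives
\[ G(\rho)\lesssim S(\rho):=\sum_{i\leq m}\eps_i\rho^{a_i}. \]
For $\rho\leq\rho_{m-1}$ and small $\eta$, \eqref{last} gives $\eps_m\rho^b\leq P^{a_c}(\rho/P)^{a_*}\leq\Pi_{m-1}(\rho)$. Therefore
\begin{equation}\label{S}
S(\rho)\lessapprox\max_{k<m}\Pi_k(\rho)\qquad\text{for }1\leq\rho\leq\rho_{m-1}.
\end{equation}
Since all $a_i\leq s$, it follows that
\begin{equation}\label{Gup}
G(R)\lessapprox\Pi_k(\rho_k)(R/\rho_k)^s\qquad\text{for }R\geq\rho_k,\ k<m.
\end{equation}

\emph{Step 2: an upper bound for $J$.} Write $\rho=(1+t)^{1/\sigma}$ and assume that $\rho\leq\rho_{m-1}^{1+\eta}$. Put
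\[ y(t)=\|v(t)\|_q,\qquad\bar y(t)=(\rho^{-\sigma-s}\Psi(\rho))^{1/p}. \]
Consider $v^\lin$ and the part of $\K_0f$ coming from $[0,t/2]$. By \eqref{Kq}, and by \eqref{S} at $\rho^{\mu/\kappa}\leq\rho_{m-1}$, the $p$-th power of their $L^q$ norm is
\[ \lessapprox\rho^{-\sigma-\mu s}\sum_i\eps_i^p\rho^{\mu F(a_i)}\lessapprox\rho^{-\sigma-\mu s}\Pi(\rho^\mu)=\bar y(t)^p. \]
On $[t/2,t]$ we use \eqref{Kq} with $a=s$. With Lemma~\ref{Lhigh}, we obtain
\[ y(t)\lessapprox\bar y(t)+\rho^{\frac\alpha p(\sigma+s-a_c)}\sup_{[t/2,t]}y^p+\eps^c\int_0^te^{-c(t-t')}y(t')\,dt'. \]
When $y=\bar y$, the middle term is $\lesssim(\Psi(\rho)\rho^{-a_c})^{\alpha/p}\bar y(t)$, and the last is $\lesssim\eps^c\bar y(t)$.

The logarithm of $\Psi(\rho)\rho^{-a_c}$ is convex in $\log\rho$, with bounded slopes. This function equals $\eps$ at $\rho=1$. It is at most $\eps^c$ at $\rho_{m-1}$, by \eqref{last} and \eqref{Psi}. So it is at most $\eps^{c'}$ in the whole range, if $\eta$ is small. A continuity argument now gives $y\lessapprox\bar y$. By H\"older's inequality and \eqref{Psi},
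\begin{equation}\label{Jsub}
J(R)\lesssim R^s\int_{\beta R^\sigma}^{R^\sigma/\beta}y^p\,dt\lessapprox\Psi(R)\lessapprox\eps^c\,\Pi_k(R)\qquad\text{if }\rho_k\leq R\lessapprox\rho_k,\ k<m.
\end{equation}

\emph{Step 3: iteration.} We claim that for each $k\leq m$ there is $R_k$ such that
\[ \ell\rho_k\leq R_k\lessapprox\rho_k,\qquad G(R_k)\gtrsim\Pi_k(R_k). \]
For $k=0$ take $R_0=\ell\rho_0$. Given $R_k$ with $k<m$, let $R$ maximize $G(R)R^{-s_*}$ on $[R_k,\infty)$. Then \eqref{peak} holds at $R$, and
\[ G(R)\geq G(R_k)(R/R_k)^{s_*}\gtrsim\Pi_k(R). \]
Since $s_*>s$, comparison with \eqref{Gup} gives $R\lessapprox\rho_k$. Thus $R^{2\theta}\leq T$, and $2C_1J(R)\leq G(R)$ by \eqref{Jsub}. Now \eqref{step} proves the claim with $R_{k+1}=R^\kappa$.

For $k=m$ we get $G(R_m)\gtrsim\ell^{A_m-a_c}R_m^{a_c}$. For small $\eps$, \eqref{apriori} then forces $T_\eps\leq2R_m^\sigma\lessapprox\eps^{-\Gamma}$. This completes the proof of Theorem~\ref{T3}(a). \qed

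\section{Blow-up for $\alpha=\alpha_D$}\label{sec:crit}

Now $E=0$, and the number of iterations is unbounded as $\eps\to0$. We replace the iteration by a comparison with a barrier. Put
\[ x_1=\eps^{-\alpha}\ell^{C_2},\qquad\log P_1=C_2\,x_1^{\log p/\log(p/\kappa)},\qquad R_\eps=P_1^\kappa, \]
with $C_2$ large. It suffices to prove that $T_\eps\leq2R_\eps^\sigma$ for small $\eps$. Suppose that this fails along a sequence $\eps\to0$, and define $G$ with $T=R_\eps^\sigma$. Then \eqref{apriori} holds on $[1,R_\eps]$.

\subsection{The mass becomes large}

\begin{lemma}\label{Lgrow}
If $C_2$ is large enough, then $G(e^{x_1})\to\infty$.
\end{lemma}

\begin{proof}
Let $N>3\kappa$ be a large constant. Let $\rho\geq1/\eps$ with $\rho^N\leq R_\eps$, and put $Q=G(\rho^N)/G(\rho)$. We claim that
\begin{equation}\label{Q}
Q^2\geq c\min\{1,G(\rho)^\alpha\}\log\rho.
\end{equation}
We may assume that $Q\leq\log\rho$. For $\rho'\in[\rho,\rho^2]$, let $R$ maximize $G(R)R^{-s_*}$ on $[\rho',R_\eps]$. By \eqref{apriori} and $G\geq1/\rho$, we have $R\leq\rho^N$. Hence $R\leq\rho'Q^{1/s_*}$.

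So $[\rho,\rho^3]$ contains at least $cQ^{-1}\log\rho$ points $R_i$ that satisfy \eqref{peak}, with $R_{i+1}\geq2R_i$. By Lemma~\ref{Lrad},
\[ J(R_i)+I(R_i,R_i^{\kappa-1})\gtrsim\min\{G(\rho),G(\rho)^p\}. \]
The time intervals involved have bounded overlap. The sum of the left sides is therefore $\lesssim G(\rho^N)=QG(\rho)$, which proves \eqref{Q}.

Start from $c\log\rho=2\eps^{-\alpha}$, and replace $\rho$ by $\rho^N$ repeatedly. The quantity $z=cG(\rho)^\alpha\log\rho$ is initially at least $2$. As long as $G\leq1$, each step raises it to at least $z^{1+\alpha/2}$, by \eqref{Q}. Hence $G>1$ after $O(\log\ell)$ steps. One more step gives $G\geq\eps^{-\alpha/2}$, at a scale with $\log\rho\lessapprox\eps^{-\alpha}$.
\end{proof}

\subsection{The barrier}
For a parameter $P>1$, define
\[ B_0(\rho)=P^{a_c}(\rho/P)^s,\qquad B_{k+1}(\rho)=B_k(\rho^\kappa)^{1/p},\qquad B=\sup_{k\geq0}B_k. \]
Thus $B_k(\rho)=P^{-(s-a_c)/p^k}\rho^{s_k}$. The function $B$ is continuous, nondecreasing and at least $1$. Moreover, $B(\rho)\rho^{-s}$ is nonincreasing, and $B(\rho)^p\geq B(\rho^\kappa)$. Since $(p-\kappa)s=2\theta(D-s)$,
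\begin{equation}\label{B0}
B_0(\rho)^p=B_0(\rho^\kappa)\,(\rho^{2\theta}/P^\sigma)^{D-s}.
\end{equation}
By induction on $k$, this gives $B_{k+1}\leq B_k$, and so $B=B_0$, for $\rho\geq P^{\sigma/(2\theta)}$.

Let $\delta>0$ be small, to be fixed below, and let $\rho_*=P^{1-\delta}$. Put
\[ B^\sharp(\rho)=\begin{cases}B(\rho),&\rho<\rho_*,\\ P^{a_c-\delta D}(\rho/\rho_*)^{s_*},&\rho\geq\rho_*.\end{cases} \]
This function jumps down at $\rho_*$, and $B^\sharp(\rho)\rho^{-s_*}$ is nonincreasing. The quantity $H(P)=\max_{[1,R_\eps]}G/B^\sharp$ is continuous in $P\in(1,P_1]$. Fix $\Lambda\geq\max\{1,C_0\}$ with $c_0\Lambda^\alpha>1$.

For fixed $P$, we have $H(P)\to0$ as $\eps\to0$. This follows from \eqref{apriori}, since $G\to0$ locally uniformly.

For $P=P_1$, the inequality $B_k(e^{x_1})>1$ requires $s\kappa^kx_1>(s-a_c)\log P_1$. In that case $s_kx_1\leq1$, if $C_2$ is large. Hence $B^\sharp(e^{x_1})=B(e^{x_1})\leq e$, and $H(P_1)\to\infty$ by Lemma~\ref{Lgrow}.

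We can therefore choose $P=P(\eps)\leq P_1$, with $P\to\infty$, and a point $\bar\rho$ such that
\begin{equation}\label{touch}
G\leq\Lambda B^\sharp\ \text{ on }[1,R_\eps],\qquad G(\bar\rho)=\Lambda B^\sharp(\bar\rho).
\end{equation}
Since $G(\bar\rho)\geq1$, we have $\bar\rho\to\infty$. By \eqref{apriori}, $B^\sharp(\bar\rho)\leq\bar\rho^{a_c}$. This gives
\begin{equation}\label{rhobar}
\bar\rho\leq P^{1-\delta_1},\qquad\delta_1=\delta\,\frac{s_*-D}{s_*-a_c}>0.
\end{equation}
By \eqref{touch}, condition \eqref{peak} holds at $\bar\rho$. To apply \eqref{step}, we must show that $J(\bar\rho)=o(G(\bar\rho))$.

\subsection{The source far from the origin}
The weight $w(t,x)=1+|x|+t^{\kappa/(2\theta)}$ is subadditive, since $\kappa<2\theta$. The mass of $f$ in $\{w\leq\rho\}$ is $\lesssim G(\rho)$.

The $L^q$ norm of the term of frequency $\lambda$ in \eqref{ptw} is $\lesssim(1+t)^{n/q-n/2}\lambda^se^{-ct\lambda^{2\theta}}$. Inserting $w^{s/p}$ multiplies this bound by $((1+t)^{\kappa/(2\theta)}+(1+t)\lambda^{\sigma-1})^{s/p}$. We sum over $\lambda$, and use Lemma~\ref{Lhigh} and $\langle x\rangle^{s/p}g\in L^1\cap L^q$. This gives
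\begin{equation}\label{wK}
\|w^{s/p}K_0(t)\|_q^p\lesssim(1+t)^{-1},\qquad\|w^{s/p}v^\lin(t)\|_q^p\lesssim\eps^p(1+t)^{-1}.
\end{equation}
Put $T_*=P^{\sigma(1-\delta_1/2)}$, $R_*=T_*^{\kappa/(2\theta)}$ and
\[ Z(R)=\|f\mathbf 1_{\{w\geq R\}}\|_{L^1([0,T_*],L^r)}=\|v\mathbf 1_{\{w\geq R\}}\|^p_{L^p([0,T_*],L^q)}. \]

\begin{lemma}\label{Lext}
Let $\delta<1-\sigma/(2\theta)$. For every small $\eta>0$, if $\eps$ is small enough, then
\[ Z(R)\leq R^{C\eta-s}B(R)\quad(1\leq R\leq R_*),\qquad\|v(t)\|_\infty\lesssim(1+t)^{-c}\quad(t\leq T_*). \]
The exponents $C,c>0$ do not depend on $\delta$ or $\eta$.
\end{lemma}

\begin{proof}
Fix $M$ with $s_M\leq s/(2p)$. Put $\eta_k=\eta p^{-\min\{k,M\}}$ and
\[ \tilde B(R)=\max\Big\{P^\eta B_0(R),\ \sup_{k\geq1}R^{\eta_k}B_k(R)\Big\}. \]
For small $\eta$, the function $R^{-s}\tilde B(R)$ is nonincreasing, and it is $\lesssim R^{-c}$ on $[1,R_*]$. Also $\tilde B\leq R^{C\eta}B$, because $P^\eta B_0(R)\leq1$ unless $R$ exceeds a fixed positive power of $P$.

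We use a continuity argument in time. Compute $Z$ on $[0,T']$, with $T'\leq T_*$, and assume that
\begin{equation}\label{boot}
Z(R)\leq R^{-s}\tilde B(R),\qquad1\leq R\leq R_*.
\end{equation}
We show that \eqref{boot} then holds with an extra factor $o(1)$.

By the local theory, we may choose $\underline\rho=\underline\rho(\eps)\to\infty$ so slowly that $2\underline\rho^{2\theta}\leq T_*$ and
\begin{equation}\label{early}
\underline\rho^{\kappa s}\|f\|_{L^1([0,2\underline\rho^{2\theta}],L^r)}\to0.
\end{equation}
Then $Z(1)\leq o(1)+Z(\underline\rho^\kappa)=o(1)$. By \eqref{Kinf} and \eqref{sup}, $\|v\|_\infty=o(1)$. Splitting the source at $w=R/2$, we get from Lemma~\ref{Lhigh}
\[ \|\mathbf 1_{\{w\geq R\}}\K_\infty f\|^p_{L^pL^q}\lesssim\|v\|_\infty^{\alpha p}\big(Z(R/2)+R^{-s}Z(1)\big)=o(1)\,R^{-s}\tilde B(R). \]

It remains to estimate $v_0=v^\lin+\K_0f$. Let
\[ \Omega(\rho)=\{t\leq\min\{2\rho^{2\theta},T'\},\ w\geq\rho^\kappa\}. \]
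The set $\{w\geq R,\ t\leq T'\}$ is covered by the sets $\Omega(\rho)$ with $\rho^{2\theta}=2^iR^{2\theta/\kappa}\leq T_*$, $i\geq0$. By \eqref{early}, those with $\rho\leq\underline\rho$ contribute $o(R^{-s})$ to $Z(R)$.

For $\rho>\underline\rho$, put $L=\rho^{\eta_M/s}$. For small $\eta$ we have $L\rho\leq\rho^\kappa/2$ and $L\rho<\rho_*$. Split the source at $w=L\rho$. The inner part reaches $\Omega(\rho)$ only through the values of $K_0$ on $\{w\geq\rho^\kappa/2\}$, so \eqref{wK} applies to it. For the outer part we use \eqref{Kq} with $a=s$. Minkowski's inequality gives
\begin{equation}\label{Om}
\|\mathbf 1_{\Omega(\rho)}v_0\|_{L^pL^q}^p\lesssim\rho^{-\kappa s}W^p\log^p\rho,\qquad W=G(L\rho)+\rho^sZ(L\rho).
\end{equation}
We have $s_k+\eta_k\leq s$ for $k\geq1$, and $s_k+\eta_k\leq s/p$ for $k\geq M$. Hence \eqref{touch} and \eqref{boot} give
\[ W\lesssim\max\Big\{P^\eta B_0(\rho),\ \max_{1\leq k<M}\rho^{\eta_k}B_k(\rho),\ \sup_{k\geq M}\rho^{\eta_M/p}B_k(\rho)\Big\}. \]
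By \eqref{B0} and $\rho^{2\theta}\leq T_*$, it follows that
\[ W^p\lesssim P^{p\eta-\sigma(D-s)\delta_1/2}B_0(\rho^\kappa)+\sup_{k\geq0}\rho^{\eta_k}B_k(\rho^\kappa)\lesssim\rho^{-c_\eta}\tilde B(\rho^\kappa) \]
for some $c_\eta>0$. The last step uses $\kappa>1$, $\rho\leq P^{\sigma/(2\theta)}$ and the smallness of $\eta$. The sum of \eqref{Om} over $\rho>\underline\rho$ is therefore $o(1)R^{-s}\tilde B(R)$. This proves \eqref{boot} on $[0,T_*]$.

Finally, \eqref{Kinf} gives
\[ \|v_0(t)\|_\infty\lesssim(1+t)^{-c}+Z\big((t/2)^{\kappa/(2\theta)}\big)\lesssim(1+t)^{-c}. \]
The same bound holds for $v$, because $\|\K_\infty f(t)\|_\infty\leq o(1)\int_0^te^{-c(t-t')}\|v(t')\|_\infty\,dt'$.
\end{proof}

\subsection{Conclusion}
For the pair $1\to\infty$ in Lemma~\ref{Llow}, we have $d=s-(\sigma-1)n/q<s$. We can thus fix $\vartheta\in(\sigma/(2\theta),1)$ with $(1-\vartheta)s>d_+(1-\sigma/(2\theta))$. Then
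\[ \|K_0(t)\|_\infty\lesssim\rho^{\gamma-n+(1-\vartheta)s}\qquad\text{for }t\approx\rho^\sigma. \]
We require $\delta<1-\vartheta$, and write $\rho=\bar\rho$. By \eqref{rhobar}, $\rho^\sigma/\beta\leq T_*$ and $\rho^\vartheta<\rho_*$.

To estimate $J(\rho)$, split the source in $\K_0f$ at $w=\rho^\vartheta$. There are three contributions.
\begin{itemize}
\item The inner part is supported at times $o(\rho^\sigma)$. By the last kernel bound, it contributes, together with $v^\lin$, at most $C\rho^{-\alpha a_c}(\rho^{(1-\vartheta)s}G(\rho^\vartheta))^p$.
\item By H\"older's inequality and \eqref{Kq}, the outer part contributes at most $C\rho^{-\alpha a_c}(\rho^sZ(\rho^\vartheta))^p\log^p\rho$.
\item By Lemmas~\ref{Lhigh} and~\ref{Lext}, the term $\K_\infty f$ contributes at most $C\rho^{s-c}Z(\rho)+Ce^{-c\rho}$.
\end{itemize}
With \eqref{touch} and Lemma~\ref{Lext}, these give
\[ J(\rho)\lesssim\rho^{C\eta}\Big(\rho^{-\alpha a_c}\big(\rho^{(1-\vartheta)s}B(\rho^\vartheta)\big)^p+\rho^{-c}B(\rho)\Big). \]
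In the first term, $B_0$ contributes $\rho^{a_c}(\rho/P)^{p(s-a_c)}$. For $k\geq1$, since $\vartheta\kappa>1$,
\[ B_k(\rho^\vartheta)^p=B_{k-1}(\rho^{\vartheta\kappa})\leq\rho^{(\vartheta\kappa-1)s}B(\rho). \]
So $B_k$ contributes at most $\rho^{-\alpha(s-a_c)(2\theta\vartheta/\sigma-1)}B(\rho)$, and this exponent is negative.

By \eqref{touch}, $G(\rho)\geq P^{a_c}(\rho/P)^D$. Moreover, $G(\rho)\geq B(\rho)$ if $\rho<\rho_*$, and $G(\rho)\geq P^{-\delta D}B(\rho)$ otherwise. Hence
\[ \frac{J(\rho)}{G(\rho)}\lesssim P^{C\eta-p(s-a_*)\delta_1}+\rho^{C\eta+C\delta-c}, \]
where $C$ and $c$ do not depend on $\delta$ or $\eta$. Fix $\delta$ so small that also $C\delta<c/2$ and $p(a_c-\delta D)>\kappa a_c$. Then take $\eta$ small. The ratio tends to zero, and \eqref{step} gives
\[ G(R)\geq c_0\Lambda^pB^\sharp(\rho)^p(R/\rho^\kappa)^D>\Lambda B^\sharp(\rho)^p(R/\rho^\kappa)^D,\qquad\rho\leq R\leq\rho^\kappa. \]
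Note that $\rho^\kappa\leq R_\eps$.

If $\rho\geq\rho_*$, then $G(\rho^\kappa)>\Lambda P^{p(a_c-\delta D)}\geq C_0\rho^{\kappa a_c}$, which contradicts \eqref{apriori}. If $\rho<\rho_*$, then $B^\sharp(\rho)^p\geq B(\rho^\kappa)$, and three cases remain.
\begin{itemize}
\item If $\rho^\kappa<\rho_*$, then $G(\rho^\kappa)>\Lambda B^\sharp(\rho^\kappa)$, which contradicts \eqref{touch}.
\item If $\rho_*\leq\rho^\kappa\leq P$, then $B(\rho^\kappa)\geq P^{a_c}(\rho^\kappa/P)^D$. Taking $R=\rho_*$ gives $G(\rho_*)>\Lambda B^\sharp(\rho_*)$, which contradicts \eqref{touch}.
\item If $\rho^\kappa>P$, then $G(\rho^\kappa)>\Lambda B_0(\rho^\kappa)\geq C_0\rho^{\kappa a_c}$, which contradicts \eqref{apriori}.
\end{itemize}
Therefore $T_\eps\leq2R_\eps^\sigma$ for small $\eps$, and so $\log T_\eps\lessapprox\eps^{-\Gamma_0}$. This completes the proof of Theorem~\ref{T3}(b). \qed

\end{document}
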